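\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bM}{\bar M}
\newcommand{\ul}{\underline}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\bR}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Second order estimates with $C^2$ boundary data]
{Sharp second order estimates for Hessian type equations on Riemannian manifolds with $C^2$ boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for concave Hessian type equations with gradient terms on a compact Riemannian manifold with arbitrary smooth boundary, assuming a $C^2$ subsolution. We show that the boundary term in the second order estimate of Guan and Jiao can be removed. The Hessian is bounded by $C/\mathrm{dist}(x,\partial M)$, where $C$ involves only two derivatives of the boundary data. We also prove a global bound which is linear in the $C^4$ norm of the data, and a global $C^{s/2}$ estimate for $C^s$ data in the whole range $2<s<4$. The estimates hold under the weak Ma--Trudinger--Wang condition, are independent of the degeneracy of the equation, and are sharp.
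\end{abstract}

\maketitle

\section{Introduction}

Let $(\bM^n,g)$, $n\ge2$, be a compact connected Riemannian manifold with interior $M$ and smooth nonempty boundary $\partial M$. This paper is about a priori estimates for the problem
\begin{equation}\label{eq}
f\big(\lambda(\nabla^2u+A(x,u,\nabla u))\big)=\psi(x,u,\nabla u)\ \text{ in }M,
\qquad u=\varphi\ \text{ on }\partial M .
\end{equation}
Here $A(x,z,p)$ is a smooth symmetric $(0,2)$ tensor, $\psi(x,z,p)$ is a smooth function, and $\lambda$ denotes eigenvalues with respect to $g$. As in Caffarelli, Nirenberg and Spruck \cite{CNS}, $f$ is a smooth symmetric function on an open convex symmetric cone $\Gamma\ne\bR^n$ which has vertex at the origin and contains the positive cone, and
\begin{equation}\label{f}
f_i=\partial f/\partial\lambda_i>0\ \ (1\le i\le n),\qquad f\text{ is concave in }\Gamma .
\end{equation}
A function $u$ is \emph{admissible} if $\lambda(\nabla^2u+A(x,u,\nabla u))\in\Gamma$ on $\bM$. On the lower order terms we impose
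\begin{equation}\label{A}
A^{\xi\xi}_{p_kp_l}\eta_k\eta_l\le0\ \text{ for }\xi\perp\eta,\qquad \psi\text{ is convex in }p,
\end{equation}
where $A^{\xi\xi}=A(\xi,\xi)$. The first condition is the weak form of the condition of Ma, Trudinger and Wang \cite{MTW}. Given a solution $u$, we assume that there is $\ul u\in C^2(\bM)$ such that $\ul U=\nabla^2\ul u+A(x,u,\nabla\ul u)$ satisfies
\begin{equation}\label{sub}
\lambda(\ul U)\in\Gamma,\quad f(\lambda(\ul U))\ge\psi(x,u,\nabla\ul u)\ \text{ on }\bM,
\qquad \ul u=\varphi\ \text{ on }\partial M .
\end{equation}

Guan and Jiao \cite[Theorem 1.1]{GJ} proved the two estimates
\begin{equation}\label{old}
\max_{\bM}|\nabla^2u|\le C\big(1+\max_{\partial M}|\nabla^2u|\big),\qquad
\max_{\partial M}|\nabla^2u|\le C'\big(|\varphi|_{C^4(\partial M)}\big).
\end{equation}
They assumed that $A^{\xi\xi}$ and $-\psi$ are concave in $p$ and nondecreasing in $z$, and that $u$ lies above an admissible subsolution. These hypotheses imply \eqref{A} and \eqref{sub}. They also assumed the nondegeneracy condition
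\begin{equation}\label{nd}
\limsup_{\lambda\to\lambda_0}f(\lambda)\le0\ \text{ for all }\lambda_0\in\partial\Gamma,\qquad \psi>0,
\end{equation}
a compactness condition on the level sets of $f$, and $\sum f_i\lambda_i\ge0$. The last two conditions were removed in \cite{Guan,GJ2}. Jiang and Trudinger \cite{JT} obtained \eqref{old} in Euclidean domains under \eqref{A} and \eqref{sub}, for nondegenerate equations with $\sup f=\infty$. In another direction, the convexity of $\psi$ has recently been removed for the $k$-Hessian equation; see \cite{RWY} and the references there.

In \eqref{old} the interior bound passes through the boundary bound, so it depends on four derivatives of $\varphi$. We show that two derivatives suffice. Let $d=\mathrm{dist}(\cdot,\partial M)$, fix $\delta_0>0$ such that $d$ is smooth in the collar $\{d\le\delta_0\}$, and put $\nu=\nabla d$ there. We call a constant \emph{controlled} if it depends only on the following:
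\begin{itemize}
\item $(\bM,g)$ and upper bounds for $|u|_{C^1(\bM)}$ and $|\ul u|_{C^2(\bM)}$;
\item the $C^2$ norms of $A$ and $\psi$ on the corresponding bounded set;
\item a compact subset of $\Gamma$ containing $\lambda(\ul U)$, and $f$ near this set.
\end{itemize}
In particular it depends neither on $\inf\psi$ nor on derivatives of $\varphi$ of order greater than two.

\begin{theorem}\label{main}
Let $u\in C^4(\bM)$ be an admissible solution of \eqref{eq}, and assume \eqref{f}--\eqref{sub}. There is a controlled constant $C$ such that
\begin{equation}\label{int}
|\nabla^2u|\le\frac Cd\ \text{ in }M,\qquad
\nabla^2u\le C\Big(g+\frac{\nu\otimes\nu}{d}\Big)\ \text{ in }\{0<d\le\delta_0\},
\end{equation}
and
\begin{equation}\label{glob}
\max_{\bM}|\nabla^2u|\le C\big(1+|\varphi|_{C^4(\partial M)}\big).
\end{equation}
\end{theorem}

For the Dirichlet problem, \eqref{glob} contains \eqref{old}, and both \eqref{int} and \eqref{glob} are free of \eqref{nd}. Our second result covers the range between them. For $2<s<4$ we write $C^s$ for the usual H\"older space, except that $s=3$ refers to $C^{2,1}$.

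\begin{theorem}\label{holder}
Under the hypotheses of Theorem \ref{main}, assume also \eqref{nd} and $\varphi\in C^\infty(\partial M)$. Then for $2<s<4$,
\[ |u|_{C^{1,\,s/2-1}(\bM)}\le C_s, \]
where $C_s$ depends only on $s$, $|\varphi|_{C^s(\partial M)}$ and controlled constants.
\end{theorem}

The rate $1/d$, the linear growth in \eqref{glob} and the exponent $s/2-1$ are all optimal; see Section \ref{S6}. There we also solve the Dirichlet problem when the boundary data are only as smooth as the subsolution.

The closest earlier results concern equations without gradient terms in Euclidean domains which are strictly convex in the sense appropriate to the operator. Interior $C^{1,1}$ bounds for $C^{1,1}$ data go back to Trudinger and Urbas \cite{TU} for the homogeneous Monge--Amp\`ere equation and to Krylov \cite{K1} for Bellman equations. Zhou \cite{Z1,Z2} proved them for homogeneous degenerate Hessian operators, and bounds of the anisotropic form in \eqref{int} occur in his work. In the same setting, global bounds independent of $\inf\psi$ are due to Krylov \cite{K2}, with an analytic proof by Ivochkina, Trudinger and Wang \cite{ITW}. On manifolds, Yuan \cite{Y} obtained such bounds under concavity assumptions on $\partial M$. Sharp global $C^{1,\alpha}$ estimates for the Monge--Amp\`ere equation and the convex envelope are due to Caffarelli, Tang and Wang \cite{CTW}.

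Both theorems rest on the following maximum principle, which is uniform in the parameter $\tau$.

\begin{theorem}\label{mp}
Under the hypotheses of Theorem \ref{main}, let $0<\tau\le1\le K_0$ and suppose that $\nabla^2u\le K_0(g+\tau^{-1}\nu\otimes\nu)$ on $\partial M$. Then, with $C$ controlled,
\[
\nabla^2u\le CK_0\Big(g+\frac{\nu\otimes\nu}{d+\tau}\Big)\ \text{ in }\{d\le\delta_0\},
\qquad |\nabla^2u|\le\frac{CK_0}{d+\tau}\ \text{ on }\bM .
\]
\end{theorem}

From Krylov and from \cite{ITW} we take the idea of comparing $\nabla^2u$ with a barrier on the tangent bundle, along vector fields which are infinitesimal rotations and dilations. Their barriers use the convexity of the boundary, and they do not absorb the terms produced by curvature and by the gradient dependence. Our barrier is a quadratic form whose normal coefficient decays very slowly over a long range of scales. The dilation cancels the term containing the second fundamental form of the level sets of $d$. The remaining bad term is controlled because, at a maximum point, the linearized operator is almost degenerate in the direction $\nabla^2u(\xi,\cdot)$.

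\begin{remark}
Our constants depend on $|u|_{C^1}$, as do those in \eqref{old}, and $\partial M$ is kept smooth. We do not prove the pointwise bound $|\nabla^2u|\le Cd^{s/2-2}$ for $2<s<4$, which would be stronger than Theorem \ref{holder}.
\end{remark}

Section \ref{S2} collects three lemmas on the linearized operator. Theorems \ref{mp}, \ref{main} and \ref{holder} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively. Section \ref{S6} contains an existence theorem and the example showing sharpness.

\section{Preliminaries}\label{S2}

The letters $C,c$ denote positive controlled constants. We write $X\lesssim Y$ or $X=O(Y)$ for the corresponding bounds, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Frames are orthonormal, and symmetric tensors are identified with endomorphisms. Put
\[ H=\nabla^2u,\qquad U=H+A(x,u,\nabla u),\qquad F(U)=f(\lambda(U)), \]
and let $F^{ij}$, $F^{ij,kl}$ be the derivatives of $F$ at $U$. The function $F$ is concave \cite{CNS}, and $F^{ij}=f_i\delta_{ij}$ when $U$ is diagonal. Since $\sum\lambda_i>0$ in $\Gamma$, we have $\mathrm{tr}\,H\ge-C$. Hence $H\le\mu g$ with $\mu\ge0$ implies $|H|\lesssim1+\mu$.

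The operator
\[ \cL=F^{ij}\nabla_{ij}+b^k\nabla_k,\qquad b^k=F^{ij}A^{ij}_{p_k}-\psi_{p_k}, \]
acts on functions and tensors. We use the notation
\[
\langle X,Y\rangle_F=F^{ij}X_iY_j,\qquad
T=1+\sum f_i+\Big|\sum f_i\lambda_i\Big|,\qquad Q=\sum_k|He_k|_F^2 .
\]
In the collar we take $e_n=\nu$ and set $\xi_n=\langle\xi,\nu\rangle$, $u_n=\langle\nabla u,\nu\rangle$ and $Q'=\sum_{\alpha<n}|He_\alpha|_F^2$. Then
\begin{equation}\label{fl}
\sum f_i|\lambda_i|\lesssim T+\sqrt{TQ}\ \text{ in }M,\qquad
\sum f_i|\lambda_i|\lesssim T+\sqrt{TQ'}\ \text{ in the collar}.
\end{equation}
The first inequality is Cauchy--Schwarz. For the second (cf.\ \cite[Proposition 2.1]{GJ}), in an eigenframe of $U$ we have $\sum f_i\lambda_i^2(1-\nu_i^2)\le2Q'+CT$. Here $\nu_i^2\le1/2$ for all indices but at most one, say $m$, and $f_m|\lambda_m|\le T+\sum_{i\ne m}f_i|\lambda_i|$.

Differentiating the equation once gives
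\begin{equation}\label{first}
|\cL\nabla u|\lesssim T,\qquad \cL|\nabla u|^2\ge2Q-CT,\qquad \big|\nabla|\nabla u|^2\big|_F^2\lesssim Q .
\end{equation}
Consequently, for a fixed smooth vector field $Y$,
\begin{equation}\label{Yu}
|\cL(\nabla_Yu)|\lesssim T+\sum f_i|\lambda_i| .
\end{equation}
Splitting each eigenvector of $U$ into parts parallel and orthogonal to a vector $h$, we see from \eqref{A} that, for $A$ evaluated at any point of our bounded set,
\begin{equation}\label{mtw}
F^{ij}A^{ij}_{p_kp_l}h_kh_l\le C|h|\sum f_i|h_i|\le C|h|\Big(\sum f_i\Big)^{1/2}|h|_F .
\end{equation}

The first lemma is a version of the barrier of Jiang, Trudinger and Yang \cite{JTY,JT}.

\begin{lemma}\label{Lrho}
There is $\rho\in C^2(\bM)$ with $\rho\approx d$, $|\nabla\rho|\le C$ and $-CT\le\cL\rho\le-T$. The constants involve no derivatives of $A$ or $\psi$ with respect to $x$ or $z$.
\end{lemma}

\begin{proof}
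Let $\ul\cL$ be defined like $\cL$, with $U$ and $\nabla u$ replaced by $\ul U$ and $\nabla\ul u$. It is uniformly elliptic with controlled coefficients. As $\bM$ is connected and has a boundary, it carries a smooth function $q$ without critical points. For $N$ large, $\ul\cL e^{Nq}\ge c$ on $\bM$ and $\ul\cL e^{-Nd}\ge c$ in the collar. Choose constants so that $\beta_1=C_1e^{Nq}-C_2$ and $\beta_2=C_3(e^{-Nd}-1)$ satisfy $\ul\cL\beta_i\ge1$, $\beta_1\le-2$, and $\beta_2\le\beta_1-2$ on $\{d=\delta_0\}$. A regularized maximum of $\beta_1$ and $\beta_2$, continued by $\beta_1$ outside the collar, is a smooth function $\beta$ with
\[ \ul\cL\beta\ge1,\qquad \beta\le-cd,\qquad \beta=0\ \text{ on }\partial M. \]

Let $\ul u_\varepsilon=\ul u+\varepsilon\beta$ and $W=\nabla^2\ul u_\varepsilon+A(x,u,\nabla\ul u_\varepsilon)$. For small $\varepsilon>0$ and $\theta=c\varepsilon$, Taylor's formula gives
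\begin{equation}\label{strict}
F(W-\theta g)\ge\psi(x,u,\nabla\ul u_\varepsilon)+\theta .
\end{equation}
With $T_0=1+\sum f_i$, concavity yields
\[ F^{ij}(W_{ij}-U_{ij})\ge\theta T_0+\psi(x,u,\nabla\ul u_\varepsilon)-\psi(x,u,\nabla u). \]
In particular $\sum f_i\lambda_i\le CT_0$. For $v=u-\ul u_\varepsilon$, the convexity of $\psi$, Taylor's formula for $A$ and \eqref{mtw} now give
\[ \cL v\le-\theta T_0+C\sqrt{T_0}\,|\nabla v|_F\le-\tfrac12\theta T_0+N_\varepsilon|\nabla v|_F^2 . \]
So $\rho_\varepsilon=1-e^{-N_\varepsilon v}$ satisfies $\cL\rho_\varepsilon<0$ and vanishes on $\partial M$. Hence $v\ge0$, and letting $\varepsilon\to0$ we get $u\ge\ul u$.

Now fix $\varepsilon$. Then $cd\le-\varepsilon\beta\le v\le Cd$ and $\cL\rho_\varepsilon\le-cT_0$. We also have $\cL\rho_\varepsilon=N_\varepsilon e^{-N_\varepsilon v}(\sum f_i\lambda_i+O(T_0))$. Together with $\sum f_i\lambda_i\le CT_0$, this shows $-CT\le\cL\rho_\varepsilon\le-cT$. Take $\rho$ to be a multiple of $\rho_\varepsilon$.
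\end{proof}

Guan and Jiao use the function $\sum_{\alpha<n}|\nabla_\alpha(u-\varphi)|^2$, which requires three derivatives of $\varphi$. We need a substitute. Embed $\bM$ isometrically in a Euclidean space, and regard $\mathbf p=\nabla u-u_n\nu$ as a vector valued function on the collar. On $\partial M$ it is the gradient of $\varphi$, so it is Lipschitz there with a controlled constant. Put
\[
\Psi_y(x)=|\mathbf p(x)-\mathbf p(y)|^2-C_0|x-y|^2\quad(y\in\partial M),\qquad
\Psi=\max_{y\in\partial M}\Psi_y .
\]

\begin{lemma}\label{LPsi}
For a suitable controlled $C_0$ we have $|\Psi|\le Cd$ in the collar. If $\Psi(x)=\Psi_y(x)$, then at $x$
\[ \cL\Psi_y\ge Q'-CT,\qquad |\nabla\Psi_y|_F^2\le Cd\,(T+Q'). \]
\end{lemma}

\begin{proof}
The components of $\mathbf p$ are $p^m=\nabla_{Y_m}u$, where the $Y_m$ are smooth vector fields and $\sum Y_m\otimes Y_m=g-\nu\otimes\nu$. Thus, by \eqref{fl} and \eqref{Yu},
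\begin{equation}\label{pm}
\sum|\nabla p^m|_F^2=Q'+O(T+\sqrt{TQ'}),\qquad |\cL p^m|\lesssim T+\sqrt{TQ'} .
\end{equation}
Fix $y\in\partial M$ and $0<\sigma\le1$, and let $\Phi=\pm(p^m-p^m(y))+\sigma|\nabla u|^2$. By \eqref{first} and \eqref{pm}, $\cL\Phi\ge-CT/\sigma$. On $\partial M$ we have $\Phi\le C_1(\sigma+|x-y|^2/\sigma)$. By Lemma \ref{Lrho} and the maximum principle,
\[ \Phi\le C_1(\sigma+|x-y|^2/\sigma)+C\rho/\sigma \]
in the collar. Optimizing in $\sigma$ gives $|\mathbf p(x)-\mathbf p(y)|\lesssim|x-y|+\sqrt{d(x)}$.

For $C_0$ large we therefore have $\Psi_y\le Cd-|x-y|^2$. Taking for $y$ the nearest boundary point shows $\Psi\ge-C_0d^2$. So $|\Psi|\le Cd$, and a maximizing $y$ satisfies $|x-y|^2+|\mathbf p(x)-\mathbf p(y)|^2\le Cd$. The remaining assertions follow from \eqref{pm}.
\end{proof}

Below, $\Psi$ always enters a function to be maximized with a positive coefficient. At a maximum point we may therefore replace $\Psi$ by a function $\Psi_y$ which touches it from below. We do this without changing notation.

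\begin{lemma}\label{Lsecond}
Let $\xi$ be a vector field near $x_0\in M$ such that $\nabla_X\xi=rX+PX$ at $x_0$, with $r\in\bR$ and $P$ skew-symmetric. Put $h=H\xi$ and $|P|_F^2=F^{ij}\langle Pe_i,Pe_j\rangle$. Then at $x_0$,
\[ \cL\big(H(\xi,\xi)\big)\ge2\langle h,\cL\xi\rangle-4r\langle b,h\rangle-C\cE, \]
where
\[
\cE=Tr^2+(|\xi|^2+|P|^2)\Big(T+\sum f_i|\lambda_i|\Big)
+|h|\sqrt T\,\big(\sqrt T\,|\xi|+|P|_F+|h|_F\big).
\]
\end{lemma}

\begin{proof}
We work in an eigenframe of $U$ at $x_0$, and put $Z=\nabla_\xi U$ and $P_{ik}=\langle Pe_i,e_k\rangle$. We have
\begin{align*}
\cL\big(H(\xi,\xi)\big)={}&(\cL H)(\xi,\xi)+4F^{ij}(\nabla_iH)(\xi,\nabla_j\xi)\\
&+2F^{ij}H(\nabla_i\xi,\nabla_j\xi)+2\langle h,\cL\xi\rangle .
\end{align*}
Differentiating the equation twice and commuting derivatives,
\begin{align*}
(\cL H)(\xi,\xi)\ge{}&-F^{ij,kl}Z_{ij}Z_{kl}-F^{ij}A^{ij}_{p_kp_l}h_kh_l+\psi_{p_kp_l}h_kh_l\\
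&-C|\xi|^2\Big(T+\sum f_i|\lambda_i|\Big)-CT|\xi||h| .
\end{align*}
Let $c_{ik}=(f_k-f_i)/(\lambda_i-\lambda_k)\ge0$, with $c_{ik}=0$ if $\lambda_i=\lambda_k$. The inequality of Andrews and Gerhardt (see \cite[Section 4]{GJ}) states that $-F^{ij,kl}Z_{ij}Z_{kl}\ge\sum_{i,k}c_{ik}Z_{ik}^2$. By \eqref{A} and \eqref{mtw} we obtain
\[ (\cL H)(\xi,\xi)\ge\sum c_{ik}Z_{ik}^2-C\cE . \]

Next, $F^{ij}(\nabla_iH)(\xi,e_j)=\langle\cL\nabla u,\xi\rangle-\langle b,h\rangle$ and $(\nabla_iH)(\xi,e_k)=Z_{ik}+O(|\xi|+|h|)$. Using \eqref{first}, $P_{ii}=0$ and $|\sum f_i\lambda_i|\le T$, we find
\begin{align*}
4F^{ij}(\nabla_iH)(\xi,\nabla_j\xi)&=-4r\langle b,h\rangle+2\sum(f_i-f_k)Z_{ik}P_{ik}+O(\cE),\\
2F^{ij}H(\nabla_i\xi,\nabla_j\xi)&=2\sum f_i\lambda_kP_{ik}^2+O(\cE).
\end{align*}
Completing the square,
\[
\sum\big(c_{ik}Z_{ik}^2+2(f_i-f_k)Z_{ik}P_{ik}\big)\ge-\sum c_{ik}(\lambda_i-\lambda_k)^2P_{ik}^2
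=2\sum f_i(\lambda_i-\lambda_k)P_{ik}^2 .
\]
The terms containing $f_i\lambda_k$ cancel, and the remaining sum $2\sum f_i\lambda_iP_{ik}^2$ is $O(\cE)$.
\end{proof}

Any values of $\xi(x_0)$, $r$ and $P$ are realized by a field with $\cL\xi(x_0)=0$, as one sees by adding a quadratic term in normal coordinates. In the collar we shall choose
\begin{equation}\label{P}
PX=\langle X,\nu\rangle\nabla_\xi\nu-\langle X,\nabla_\xi\nu\rangle\nu .
\end{equation}
For this choice, and with $\cL\xi(x_0)=0$, we have at $x_0$
\begin{equation}\label{xin}
|P|\lesssim|\xi|,\qquad \nabla\xi_n=r\nu,\qquad \cL\xi_n=2rF^{ij}\nabla_{ij}d+O(T|\xi|).
\end{equation}

\section{Proof of Theorem \ref{mp}}\label{S3}

We begin with the first estimate in \eqref{old}, in the form that we need.

\begin{lemma}\label{Liso}
For $0\le\delta\le\delta_0$ we have $\max_{\{d\ge\delta\}}|H|\le C(1+\max_{\{d=\delta\}}|H|)$, with $C$ independent of $\delta$.
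\end{lemma}

\begin{proof}
Let $\phi=\varepsilon|\nabla u|^2-N\rho$, with $\varepsilon\le1\le N$. Suppose that $e^\phi H(\xi,\xi)/|\xi|^2$ attains a positive maximum $K$ over $\{d\ge\delta\}$ at an interior point, for a unit vector $\xi$. There $h=\mu\xi$ with $\mu=Ke^{-\phi}$, and it suffices to bound $\mu$. We may assume $\mu\ge N$. Extend $\xi$ with $r=0$, $\cL\xi=0$ and
\[ PX=\langle X,V\rangle\xi-\langle X,\xi\rangle V,\qquad V=-N\nabla\rho . \]
Put $R=(\varepsilon+N/\mu)\sqrt Q$. Since $|\xi|_F=|h|_F/\mu\le\sqrt Q/\mu$,
\[ |\nabla\phi-V|_F+\big|\nabla|\xi|^2-2V\big|_F\lesssim R,\qquad |P|_F\le|V|_F+CR . \]
Hence
\begin{align*}
e^\phi\cL(e^{-\phi}|\xi|^2)&=-\cL\phi+|\nabla\phi|_F^2-2\langle\nabla\phi,\nabla|\xi|^2\rangle_F+2|P|_F^2\\
&\le-2\varepsilon Q-(N-C)T-\tfrac12|V|_F^2+CR^2 .
\end{align*}
By \eqref{fl},
\[ \cE/\mu\lesssim N^2(T+Q)/\mu+\sqrt T\,\big(\sqrt T+|V|_F+\sqrt Q\big). \]
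Since $\cL(H(\xi,\xi)-Ke^{-\phi}|\xi|^2)\le0$, Lemma \ref{Lsecond} gives
\[ (\varepsilon-C\varepsilon^2-CN^2/\mu)\,Q+(N-C/\varepsilon-CN^2/\mu)\,T\le0 . \]
Fixing $\varepsilon$ small and then $N$ large, we obtain $\mu\le C$.
\end{proof}

We now construct the barrier in a strip $\{d\le\delta\}$. The parameters satisfy
\[
0<\delta\le\min\{\delta_0,\tfrac18\},\qquad 0<a\le\delta^2,\qquad
0<\tau\le\sigma\le\sigma_0:=a^{1+2/a}.
\]
Until $\delta$ and $a$ are fixed at the end of this section, all constants are independent of $\delta,a,\sigma,\tau$. Put
\[
D=d+\tau,\quad \varrho=\rho+\tau,\quad \kappa=\frac\sigma D,\quad
\omega=1+\kappa^{3/4},\quad \vartheta=a+\frac{\kappa}{1+\kappa}.
\]
Thus $\varrho\approx D\le2\delta$ and $\omega\approx(1+\kappa)^{3/4}$. With small controlled constants $\theta$ and $\varepsilon$, define
\begin{align*}
w&=\sigma+\varrho+\sigma^{3/4}\big(\varrho^{1/4}+\theta D^{1/4}\big)-\theta^2\omega\Psi-\varrho^{3/2}e^{\varepsilon|\nabla u|^2},\\
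\chi&=\varrho^aJ(D)\,e^{-\varepsilon|\nabla u|^2},\qquad
J=D^{-a}(1+\kappa)^{5/4}j,\qquad j=\frac{\sqrt a}{a^2+D^a}.
\end{align*}
Our barrier is the quadratic form
\[ B(\xi)=w|\xi|^2+\chi\,\xi_n^2 . \]
For $\theta$ and $\delta$ small we have
\begin{equation}\label{size}
\begin{gathered}
w\approx D+\sigma=D(1+\kappa),\qquad \chi\approx(1+\kappa)^{5/4}j,\\
D\,|(\log J)'|+D^2|(\log J)''|\lesssim\vartheta .
\end{gathered}
\end{equation}

\begin{lemma}\label{Lscalar}
In the strip the following inequalities hold.
\begin{enumerate}
\item[(i)] $\vartheta(1+\kappa)^2\lesssim\delta\,\omega\chi$, \ $\vartheta\kappa^2\lesssim\delta\chi^2$ \ and \ $\vartheta^2(1+\kappa)\lesssim\delta\,a\chi$.
\item[(ii)] $\chi\lesssim\sqrt\delta\,(1+a\chi/D)$ \ and \ $\chi^2\lesssim\delta\,\omega\,(1+a\chi/D)$.
\item[(iii)] $w\lesssim\delta$ \ and \ $w^2\lesssim\sqrt\delta\,(\chi+D^{3/2})$.
\end{enumerate}
\end{lemma}

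\begin{proof}
If $\kappa\le a$, then $\vartheta\le2a$ and $j\ge\sqrt a/2$. If $\kappa>a$, then $D<\sigma_0/a$, so that
\begin{equation}\label{deep}
D^a<a^2,\qquad j\ge a^{-3/2}/2,
\end{equation}
while $\vartheta\le2$. In both cases (i) follows from \eqref{size} and $\sqrt a\le\delta$.

If $D^a\ge a^{1/4}$, then $\kappa\le a$ and $\chi\lesssim a^{1/4}\le\sqrt\delta$, which gives (ii). Otherwise $D<a^{1/(4a)}\le a^8$. Then $D/a\le a^7$ and
\[ \frac{\chi D}{a\,\omega}\lesssim a^{-5/2}\sqrt{D(D+\sigma)}\lesssim a^{3/2}, \]
which again gives (ii). For (iii), use $w\lesssim D$ if $\kappa\le1$, and $\chi\ge c$ if $\kappa>1$.
\end{proof}

The good terms in $\cL B$ will be
\begin{align*}
G_1&=\omega\big(T+Q'+D^{-1/2}|\nabla\rho|_F^2\big)+D^{3/2}Q+\kappa^{3/4}D^{-1}|\nu|_F^2,\\
G_2&=\chi\big(aD^{-1}T+aD^{-2}|\nabla\rho|_F^2+Q\big).
\end{align*}

\begin{lemma}\label{Lweights}
One can fix $\theta$ and $\varepsilon$ so that, for all small $\delta$,
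\begin{gather}
\cL w\le-cG_1,\qquad |\nabla w|_F^2\lesssim\omega^2|\nabla\rho|_F^2+\omega DG_1,\label{Lw}\\
\cL\chi\le\chi(\log J)'\cL d-cG_2+C\chi T+C\vartheta\chi D^{-2}|\nu|_F^2,\label{Lchi}\\
|\nabla\chi|_F\lesssim\chi\big(aD^{-1}|\nabla\rho|_F+\vartheta D^{-1}|\nu|_F+\sqrt Q\big).\label{dchi}
\end{gather}
\end{lemma}

\begin{proof}
By Lemmas \ref{Lrho} and \ref{LPsi}, \eqref{first} and the Cauchy--Schwarz inequality, for $\varepsilon$ small,
\begin{align*}
\cL(\varrho+\sigma^{3/4}\varrho^{1/4})&\le-c\,\omega T-c\kappa^{3/4}D^{-1}|\nabla\rho|_F^2,\\
\cL(\sigma^{3/4}D^{1/4})&\le C\omega T-\tfrac3{16}\kappa^{3/4}D^{-1}|\nu|_F^2,\\
\cL(\omega\Psi)&\ge\tfrac12\omega Q'-C\omega T-C\kappa^{3/4}D^{-1}|\nu|_F^2,\\
\cL\big(\varrho^{3/2}e^{\varepsilon|\nabla u|^2}\big)&\ge cD^{-1/2}|\nabla\rho|_F^2+c\varepsilon D^{3/2}Q-C\sqrt D\,T .
\end{align*}
This gives the first inequality in \eqref{Lw} for $\theta$ and $\delta$ small. The second follows from
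\[ |\nabla w|_F\lesssim\omega|\nabla\rho|_F+\kappa^{3/4}|\nu|_F+\omega\sqrt{D(T+Q')}+D^{3/2}\sqrt Q . \]
Finally, $\cL\chi/\chi=\cL\log\chi+|\nabla\log\chi|_F^2$, where by \eqref{first} and \eqref{size},
\begin{align*}
\cL\log\chi&\le(\log J)'\cL d-\frac{aT}\varrho-\frac{a|\nabla\rho|_F^2}{\varrho^2}
+\frac{C\vartheta|\nu|_F^2}{D^2}-2\varepsilon Q+CT,\\
|\nabla\log\chi|_F^2&\le\frac{3a^2|\nabla\rho|_F^2}{\varrho^2}+\frac{C\vartheta^2|\nu|_F^2}{D^2}+C\varepsilon^2Q .
\end{align*}
This proves \eqref{Lchi} and \eqref{dchi}.
\end{proof}

\begin{lemma}\label{Lstrip}
There is a controlled $\delta>0$ with the following property for all $a,\sigma,\tau$ as above. If
\[ K=\max\{H(\xi,\xi)/B(\xi):\ d(x)\le\delta,\ 0\ne\xi\in T_x\bM\}\ge1/\sigma, \]
then the maximum is not attained in $\{0<d<\delta\}$.
\end{lemma}

\begin{proof}
Suppose that it is attained at such a point, for a vector $\xi$. The form $KB-H$ is nonnegative and vanishes on $\xi$, so
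\begin{equation}\label{h}
h=H\xi=K(w\xi+\chi\xi_n\nu).
\end{equation}
Extend $\xi$ with $\cL\xi=0$, with $P$ as in \eqref{P}, and with
\[ r=-\tfrac14(\log J)'\,\xi_n . \]
Then $|r|\lesssim\vartheta|\xi_n|/D$, and Lemma \ref{Lscalar}(i) gives
\begin{equation}\label{r}
(1+\kappa)\,r^2\lesssim\delta\,a\chi\,\xi_n^2/D^2 .
\end{equation}
Since $\cL(H(\xi,\xi)-KB(\xi))\le0$, Lemma \ref{Lsecond} and \eqref{h} show that
\begin{equation}\label{max}
0\le\cL B(\xi)+4r\chi\xi_n\langle b,\nu\rangle+4rw\langle b,\xi\rangle+C\cE/K .
\end{equation}
By \eqref{xin},
\begin{align*}
\cL B(\xi)={}&|\xi|^2\cL w+2\langle\nabla w,\nabla|\xi|^2\rangle_F+O\big(wT(r^2+|\xi|^2)\big)\\
&+\xi_n^2\cL\chi+4r\xi_n\langle\nabla\chi,\nu\rangle_F+2\chi r^2|\nu|_F^2\\
&+4r\chi\xi_nF^{ij}\nabla_{ij}d+O(\chi T|\xi_n||\xi|).
\end{align*}
We have $F^{ij}\nabla_{ij}d+\langle b,\nu\rangle=\cL d$. So by \eqref{Lchi}, the total coefficient of $\cL d$ in \eqref{max} is $\chi\xi_n^2(\log J)'+4r\chi\xi_n=0$.

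Put $G=G_1|\xi|^2+G_2\xi_n^2>0$. We insert Lemma \ref{Lweights} into \eqref{max}. By \eqref{dchi}, the term $4r\xi_n\langle\nabla\chi,\nu\rangle_F$ is at most a small multiple of $G_2\xi_n^2$ plus $CE_1$, with $E_1$ as below. To bound $\cE/K$ we use \eqref{fl}, \eqref{h}, $1/K\le\sigma\lesssim w$ and
\begin{equation}\label{hF}
|h|_F\le|\xi|\sqrt{Q'}+|\xi_n|\sqrt Q .
\end{equation}
The result is $G\lesssim E_1+E_2+E_3+E_4$, where
\begin{align*}
E_1&=\vartheta\chi\,\xi_n^2D^{-2}|\nu|_F^2,\\
E_2&=wTr^2+w|\xi|^2(T+Q'),\\
E_3&=|\nabla w|_F\,|\xi|\sqrt T\,(|r|+|\xi|),\\
E_4&=(w|\xi|+\chi|\xi_n|)\sqrt T\,\big(|\xi|\sqrt{T+Q'}+|\xi_n|\sqrt Q\big).
\end{align*}
We show that each $E_i$ is at most $C\delta^{1/4}G$. For small $\delta$ this is a contradiction.

For $E_1$ we use \eqref{h} once more. It gives $\chi|\xi_n||\nu|_F\le w|\xi|\sqrt T+\sigma|h|_F$. By \eqref{hF}, \eqref{size} and Lemma \ref{Lscalar}(i),
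\[
E_1\lesssim\frac{\vartheta(1+\kappa)^2}{\chi}|\xi|^2(T+Q')+\frac{\vartheta\kappa^2}{\chi}\xi_n^2Q\lesssim\delta G .
\]
By \eqref{r} and $w\approx D(1+\kappa)\lesssim\delta$, we have $E_2\lesssim\delta G$. By \eqref{Lw} and \eqref{r},
\begin{align*}
E_3^2&\lesssim\big(\omega T|\xi|^2\big)\big(\omega|\nabla\rho|_F^2r^2+\omega|\nabla\rho|_F^2|\xi|^2+DG_1|\xi|^2\big)
+\big(G_1|\xi|^2\big)\big(\omega DTr^2\big)\\
&\lesssim\sqrt\delta\,G^2 .
\end{align*}
For $E_4$, observe that $G$ dominates each of
\[ \omega|\xi|^2(T+Q'),\qquad (1+a\chi/D)\,\xi_n^2T,\qquad (\chi+D^{3/2})\,\xi_n^2Q . \]
Expanding the product and using Lemma \ref{Lscalar}(ii) and (iii),
\[
\frac{E_4}G\lesssim w+\frac{w}{\sqrt{\chi+D^{3/2}}}+\frac{\chi}{\sqrt{\omega(1+a\chi/D)}}
+\sqrt{\frac{\chi}{1+a\chi/D}}\lesssim\delta^{1/4}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mp}]
Fix $\delta$ as in Lemma \ref{Lstrip}. We claim that, for a suitable controlled $a$,
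\begin{equation}\label{K}
K\le CK_0/\sigma\qquad\text{whenever }\tau\le\sigma\le\sigma_0 .
\end{equation}
We may assume $K\ge1/\sigma$, so that the maximum is attained where $d=0$ or $d=\delta$.

On $\partial M$ we have $\kappa=\sigma/\tau\ge1$. By \eqref{size} and \eqref{deep}, $B(\xi)\ge c\sigma(|\xi|^2+\xi_n^2/\tau)$ there. This gives \eqref{K} in the first case.

On $\{d=\delta\}$ we have $B(\xi)\ge c\delta|\xi|^2$. On $\{d=\sqrt a\}$ we have $\kappa\le1$ and $D^a\ge a^{a/2}\ge1/2$, so $B(\xi)\le C\sqrt a\,|\xi|^2$. In the second case Lemma \ref{Liso} therefore yields
\[
K\le\frac C\delta\max_{\{d=\delta\}}|H|\le\frac C\delta\Big(1+\max_{\{d=\sqrt a\}}|H|\Big)\le\frac C\delta(1+\sqrt a\,K).
\]
We fix $a$ so that $C\sqrt a\le\delta/2$, and \eqref{K} follows. From now on constants may depend on $a$ and $\delta$.

Decreasing $\tau$ preserves the hypothesis of the theorem. So, at the cost of a controlled factor in the conclusion, we may assume $\tau\le\sigma_0/2$. Given $x$ with $d(x)\le\sigma_0/2$, apply \eqref{K} with $\sigma=d(x)+\tau$. At $x$ we have $\kappa=1$ and $B(\xi)\le C(\sigma|\xi|^2+\xi_n^2)$. This proves both estimates at $x$. In the region $\{d\ge\sigma_0/2\}$, Lemma \ref{Liso} now gives $|H|\le CK_0$.
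\end{proof}

\section{Interior and boundary estimates for second derivatives}\label{S4}

\begin{proof}[Proof of \eqref{int}]
Since $u=\ul u$ on $\partial M$, the restriction of $H$ to $T\partial M$ is bounded by a controlled constant. The other components of $H$ are bounded on $\partial M$ by some constant depending on $u$. So there is a controlled $K_0$ such that $H\le K_0(g+\tau^{-1}\nu\otimes\nu)$ on $\partial M$ for all sufficiently small $\tau$. Apply Theorem \ref{mp} and let $\tau\to0$.
\end{proof}

For \eqref{glob} we follow the scheme of Krylov \cite{K2} and \cite{ITW}, which passes through the semiconcavity of $u_n$ on $\partial M$. Theorem \ref{mp} makes this scheme quantitative.

\begin{proof}[Proof of \eqref{glob}]
Put
\[
\Lambda=1+|\varphi|_{C^4(\partial M)},\qquad
N^2=1+\max_{\partial M}\Big(|H(\nu,\nu)|+\sum_{\alpha<n}H(e_\alpha,\nu)^2\Big).
\]
Theorem \ref{mp} applies with $\tau=N^{-2}$ and $K_0$ controlled. It gives
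\begin{equation}\label{HN}
H\le C(g+N^2\nu\otimes\nu)\ \text{ in the collar},\qquad |H|\le CN^2\ \text{ on }\bM .
\end{equation}
It remains to show that $N^2\le C\Lambda$.

Extend $\varphi$ to the collar as a constant along normal geodesics, and let $v=u-\varphi$. The intrinsic Hessian of $v$ on a level set of $d$ is
\[ S(\xi)=H(\xi,\xi)-\nabla^2\varphi(\xi,\xi)-u_n\nabla^2d(\xi,\xi),\qquad \xi\perp\nu . \]
It vanishes on $\partial M$, and $S(\xi)\le C|\xi|^2$ by \eqref{HN}. We claim that for a small controlled $\delta$ (unrelated to that of Section \ref{S3}) and for $K=C_1(\Lambda+N)$ with $C_1$ large,
\begin{equation}\label{S}
S(\xi)\le W|\xi|^2\ \text{ in }\{d\le\delta\},\qquad W=K(\rho-\rho^{3/2})-N\Psi .
\end{equation}

For such constants $W\approx Kd$, so \eqref{S} holds where $d=0$ or $d=\delta$. Suppose that $S(\xi)-W$ has a positive maximum $m$ over unit vectors $\xi\perp\nu$, attained at an interior point of the strip. There $\xi$ is an eigenvector of $S$ with eigenvalue $W+m\in(0,C]$. So the tangential part of $h=H\xi$ is bounded. The bound for $H$ in tangential directions and $\mathrm{tr}\,H\ge-C$ give $H(\nu,\nu)\ge-C$. We apply the Cauchy--Schwarz inequality to the nonnegative form $C(g+N^2\nu\otimes\nu)-H$ and get $|H(\xi,\nu)|\le CN$. Thus
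\[ |h|\le CN,\qquad |h|_F\le\sqrt{Q'} . \]

Extend $\xi$ with $r=0$, $P$ as in \eqref{P} and $\cL\xi=0$, and then replace it by $\xi-\xi_n\nu$. By \eqref{xin}, the new field is orthogonal to $\nu$, has the same first derivatives at our point, and satisfies $|\cL\xi|\lesssim T$ there. Lemma \ref{Lsecond}, \eqref{fl} and \eqref{Yu} give
\[ \cL S(\xi)\ge-C(\Lambda+N)T-CN\sqrt{TQ'} . \]
On the other hand, by Lemmas \ref{Lrho} and \ref{LPsi}, for $\delta$ small,
\begin{align*}
\cL\big((W+m)|\xi|^2\big)\le{}&-\tfrac12KT-\tfrac34K\rho^{-1/2}|\nabla\rho|_F^2-NQ'+CNT\\
&+C\sqrt T\,\big(K|\nabla\rho|_F+N\sqrt{\delta(T+Q')}\big)\\
\le{}&-\tfrac14KT-\tfrac12NQ'+CNT .
\end{align*}
For $C_1$ large this makes $\cL(S(\xi)-(W+m)|\xi|^2)$ positive at a maximum point, which is impossible. So \eqref{S} holds.

By \eqref{S}, the intrinsic Hessian of $v/t$ on $\{d=t\}$ is at most $CK$. Letting $t\to0$, the Hessian of $u_n|_{\partial M}$ is at most $CK$. Since $|u_n|\le C$, Taylor's formula along the geodesics of $\partial M$ shows that the gradient $V_y$ of $u_n|_{\partial M}$ at any point $y$ satisfies $|V_y|^2\le CK$. Therefore
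\begin{equation}\label{mixed}
\sum_{\alpha<n}H(e_\alpha,\nu)^2\le CK\quad\text{on }\partial M .
\end{equation}

Moreover, in terms of the embedding of Section \ref{S2}, we have $u_n\le\ell_y$ on $\partial M$, where
\[ \ell_y(x)=u_n(y)+V_y\cdot(x-y)+CK|x-y|^2 . \]
By \eqref{fl}, \eqref{Yu} and Lemma \ref{LPsi}, $\cL(u_n+\Psi-\ell_y)\ge-CKT$. The maximum principle gives $u_n+\Psi\le\ell_y+CK\rho$ in the collar. Along the inner normal at $y$ this reads $u_n-u_n(y)\le CKd$. Hence $-C\le H(\nu,\nu)\le CK$ on $\partial M$.

Together with \eqref{mixed} this yields $N^2\le C(\Lambda+N)$, and so $N^2\le C\Lambda$.
\end{proof}

\section{H\"older estimates for the gradient}\label{S5}

We prove Theorem \ref{holder} by comparing $u$ with solutions whose boundary data are mollified. The linear dependence in \eqref{glob} is what makes this work. In this section constants may also depend on $s$ and $|\varphi|_{C^s(\partial M)}$. By Schauder theory $u$ is smooth.

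We first modify the equation so that its linearization satisfies the maximum principle. Let $\zeta$ be a cutoff function with $0\le\zeta\le1$, $\zeta=1$ for $d\le\delta/2$ and $\zeta=0$ for $d\ge\delta$. In $A(x,z,p)$ and $\psi(x,z,p)$ replace $z$ by $\zeta(x)z+(1-\zeta(x))u(x)$. The new equation satisfies \eqref{A} and \eqref{nd}, and $u$ solves it. By \eqref{int}, the $C^2$ norms of its coefficients are bounded in terms of $\delta$ and controlled constants.

Let $\tilde u$ be a smooth admissible solution of the new equation, with boundary values $\tilde\varphi$, such that
\begin{equation}\label{near}
|\tilde u-u|_{C^1(\bM)}<\eta,\qquad |\tilde\varphi-\varphi|_{C^2(\partial M)}<\eta .
\end{equation}
Add an extension of $\tilde\varphi-\varphi$ to the function $\ul u_\varepsilon$ of \eqref{strict}. If $\eta$ is a small controlled constant, the sum satisfies \eqref{sub} for $\tilde u$, with uniform bounds. Lemma \ref{Lrho} then provides $\tilde\rho\approx d$ with $\tilde\cL\tilde\rho\le-\tilde T$, with constants independent of $\delta$.

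The full linearized operator at $\tilde u$ is $\tilde\cL+\gamma$, where $|\gamma|\le C\tilde T$ and $\gamma=0$ for $d\ge\delta$. Hence
\[ (\tilde\cL+\gamma)(\delta+\tilde\rho)\le-(1-C\delta)\tilde T<0 \]
once $\delta$ is fixed small. So the Dirichlet problem for $\tilde\cL+\gamma$ is uniquely solvable, and
\begin{equation}\label{linmp}
(\tilde\cL+\gamma)v=0\quad\Longrightarrow\quad\max_{\bM}|v|\le C\max_{\partial M}|v| .
\end{equation}
Theorem \ref{main} also applies to $\tilde u$, with a uniform constant.

Next we mollify $\varphi$, using a partition of unity and a kernel whose moments of orders $1,2,3$ vanish. This gives a smooth family $\varphi_t$, $0\le t\le1$, with $\varphi_0=\varphi$ and
\[ |\partial_t\varphi_t|\le Ct^{s-1},\qquad |\varphi_t-\varphi|_{C^2}\le Ct^{s-2},\qquad |\varphi_t|_{C^4}\le Ct^{s-4}. \]
By the implicit function theorem, for small $t$ there is a differentiable curve of admissible solutions $u_t$ of the new equation, with boundary values $\varphi_t$ and $u_0=u$. Let $[0,t_1)\subset[0,1)$ be the largest interval on which this curve exists and satisfies \eqref{near}. On this interval, \eqref{linmp} and \eqref{glob} give
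\[ |\partial_tu_t|\le Ct^{s-1},\qquad |\nabla^2u_t|\le Ct^{s-4}. \]
Thus $|u_t-u_{t/2}|\le Ct^s$, and by interpolation $|u_t-u_{t/2}|_{C^1}\le Ct^{s-2}$. Summing over $t,t/2,t/4,\dots$, we obtain
\begin{equation}\label{ut}
|u_t-u|_{C^1(\bM)}\le Ct^{s-2},\qquad |\nabla^2u_t|\le Ct^{s-4}.
\end{equation}

Choose $t_0<1$ so that the constants $C$ above satisfy $Ct_0^{s-2}\le\eta/2$. We claim that $t_1\ge t_0$. Otherwise, by \eqref{ut} and \eqref{nd}, the equation is uniformly elliptic at $u_t$ as $t\to t_1$. The Evans--Krylov and Schauder estimates then show that $u_t$ converges smoothly to an admissible solution satisfying \eqref{near}. (Their constants may depend on $u$ and $\inf\psi$, which is harmless here.) The implicit function theorem continues the curve beyond $t_1$, a contradiction.

So \eqref{ut} holds for $0<t<t_0$. For two points at distance $t^2<t_0^2$, the values of $\nabla u$ differ by at most
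\[ Ct^{s-2}+Ct^{s-4}\,t^2\le C(t^2)^{s/2-1}. \]
This proves Theorem \ref{holder}.

\section{The Dirichlet problem}\label{S6}

Our estimates lead to existence for $C^2$ data whenever the smooth problem is solvable with a gradient bound. We record one case.

\begin{theorem}
Let $A=A(x)$ and $\psi=\psi(x)$ be smooth. Assume \eqref{f}, \eqref{nd} and $\sum f_i\lambda_i\ge0$ in $\Gamma$. Let $\varphi\in C^2(\partial M)$, and suppose that some $\ul u\in C^2(\bM)$ satisfies \eqref{sub}. Then \eqref{eq} has a unique solution $u\in C^\infty(M)\cap C^{0,1}(\bM)$ which is admissible in $M$, and it satisfies \eqref{int}. If $\varphi\in C^s(\partial M)$ with $2<s<4$, then $u\in C^{1,\,s/2-1}(\bM)$.
\end{theorem}

\begin{proof}
Take smooth $\varphi_k\to\varphi$ in $C^2$, bounded in $C^s$ in the second case. By \eqref{strict}, for large $k$ there are subsolutions $\ul u_k$ with boundary values $\varphi_k$ and uniform bounds. Under the present hypotheses, Guan \cite[Theorems 1.1 and 1.6]{Guan} proved that there are admissible solutions $u_k\in C^\infty(\bM)$ with these boundary values, and that
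\[ \max_{\bM}|\nabla u_k|\le C\big(1+\operatorname{osc}u_k+\max_{\partial M}|\nabla u_k|\big) \]
with $C$ independent of $k$. The right side is bounded, because $u_k$ lies between $\ul u_k$ and the solution of $\Delta v+\mathrm{tr}\,A=0$ with boundary values $\varphi_k$.

By \eqref{int}, \eqref{nd} and the interior Evans--Krylov and Schauder estimates, a subsequence converges locally smoothly to the required solution. The last assertion follows from Theorem \ref{holder}, and uniqueness follows from the maximum principle.
\end{proof}

We conclude by showing that Theorems \ref{main} and \ref{holder} are sharp. Let $M\subset\bR^2$ be the unit disc centered at $(0,1)$, and let $q=|x|^2/2-x_2$, which vanishes on $\partial M$. Fix $\zeta\in C_0^\infty(-1,1)$ with $\zeta\ge0$ and $\zeta(0)=1$. Let $\varphi=10\varepsilon^2\zeta(x_1/\varepsilon)$ on the lower half of $\partial M$ and $\varphi=0$ on the upper half. Let $u$ be the smooth convex solution of $(\det\nabla^2u)^{1/2}=1$ with these boundary values.

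The data have extensions $\bar\varphi$ which are bounded in $C^2(\bM)$, so $\ul u=\bar\varphi+Cq$ is a uniformly convex subsolution. Also $\ul u\le u\le\bar\varphi-Cq$, so by convexity $|u|_{C^1}\le C$. Thus controlled constants are independent of $\varepsilon$.

Put $k(t)=u(0,t)$. We have $k(0)=10\varepsilon^2$, and $k(t)\ge-t$ because $u\ge q$. Also $k(\varepsilon^2)\le0$, because $\varphi$ vanishes at both ends of the chord $\{x_2=\varepsilon^2\}$. For a small $c>0$ the gradient bound gives $k(c\varepsilon^2)\ge9\varepsilon^2$. By convexity,
\[ k'(c\varepsilon^2)\le-9,\qquad k'(2\varepsilon^2)\ge-2 . \]
Hence $u_{22}\ge3\varepsilon^{-2}$ at some point where $c\varepsilon^2\le d\le2\varepsilon^2$, while $|\varphi|_{C^4}\le C\varepsilon^{-2}$. So $1/d$ cannot be replaced by $o(1/d)$ in \eqref{int}, and the right side of \eqref{glob} cannot be made sublinear.

Finally, $\varepsilon^{s-2}u$ solves the equation with $\psi=\varepsilon^{s-2}$. Its boundary values are bounded in $C^s$, and $\varepsilon^{s-2}\bar\varphi+Cq$ is a uniformly convex subsolution. Its gradient varies by at least $7\varepsilon^{s-2}$ over a distance at most $2\varepsilon^2$. So the exponent $s/2-1$ in Theorem \ref{holder} is the best possible for an estimate independent of $\inf\psi$.

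\end{document}
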